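\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf Aging beyond the bifurcation gap: Activated dynamics at the edge of chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the relaxation of the logistic map at the onset of chaos, under
Gaussian noise of amplitude $\sigma$, at times longer than the crossover time
$t_x\sim\sigma^{-0.367}$ at which the known glassy description ends. We prove
that the attractor bands merge at a hierarchy of activated times that extends
to $\exp({\rm const}/\sigma^2)$. Three laws follow, each with matching upper
and lower bounds that are uniform in noise and time. The mean square position
grows as $[\sigma^2\ln(t/t_x)]^{0.485}$. Relaxation time and configurational
entropy obey an activated relation rather than a power law. Aging survives at
nonzero noise, with scaling variable $\ln t/\ln t_w$ and exponent $0.183$. The
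exponents are given exactly in terms of the universal constants of period
doubling.
\end{abstract}

\section{Introduction}

A liquid near its glass transition explores its configurations on a succession
of time scales, the longest of which grow exponentially on cooling
\cite{debenedetti}. It is seldom possible to derive such a succession from the
equations of motion, and simple models in which this can be done are therefore
valuable. Robledo \cite{robledo0,robledo1} proposed as one such model the
logistic map at the period-doubling onset of chaos, perturbed by weak noise. He
identified in it counterparts of two-step relaxation, of aging and of the
Adam-Gibbs relation. Baldovin and Robledo \cite{baldovin} added a numerical
study of correlations, and the resulting picture is reviewed in Ref.
\cite{velarde}. It is organized around a single crossover time $t_x$, a power
of the noise amplitude. After $t_x$ the bands of the attractor are taken to
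merge at times $2t_x,4t_x,\ldots$, and aging is taken to cease.

The value of $t_x$ comes from the scaling theory of noise
\cite{crutchfield,shraiman}. Rigorous work on that theory covers the stationary
measure \cite{vul}, the renormalization of noisy maps \cite{collet}, and a
central limit theorem for times at which the accumulated noise is still small
\cite{diaz}. Escape from a fixed attractor in the weak-noise limit is known to
follow an Arrhenius law \cite{talkner,beale,grassberger}. Closest to our
subject, Hamm and Graham \cite{hamm} studied the noise scaling of the
quasipotential of the Feigenbaum map, so the idea of self-similar barriers is
not ours. Weak-noise asymptotics at a fixed number of bands does not, however,
give the evolution at a given noise level, in which an unbounded number of band
generations take part. Here we obtain estimates that hold for all generations
at once, and from them the laws of the whole regime between $t_x$ and
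equilibrium. To our knowledge these laws are new, and they correct the picture
just described.

The model is
\begin{equation}
x_{t+1}=F(x_t)+\sigma\chi_t,\qquad F(x)=\max\{f(x),-Lb_0\},\qquad
f(x)=1-\mu x^2, \label{model}
\end{equation}
where the $\chi_t$ are independent standard Gaussian variables. Here $b_0>0$
solves $f(b_0)=-b_0$, and $L<1$ is a fixed number close to $1$. The cutoff does
not act on $[-1,1]$. Without one, Gaussian noise would eventually send every
orbit to infinity. We set $\mu=\mu_c=1.40115\ldots$ and show at the end of
Section 3 that the results hold throughout the noise-broadened critical window.

\section{Slow dynamics in glass formers}

Three properties of glass formers concern us \cite{debenedetti}. Relaxation
proceeds in stages, with a fast approach to a plateau and a much slower
departure from it. The slow time is related to the configurational entropy
$S_c$ by the Adam-Gibbs formula, in which its logarithm is inversely
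proportional to the product of temperature and $S_c$. Finally, two-time
quantities depend on the waiting time $t_w$ since preparation. When barriers
grow with the scale of the rearrangement one expects this dependence to involve
$\ln t/\ln t_w$, as in the droplet theory of spin glasses \cite{fisher}. Models
of diffusion on a tree \cite{ogielski,paladin} produce slow relaxation from a
hierarchy of barriers that is postulated. In the map the hierarchy can be
derived, with $\sigma^2$ in the role of temperature.

To state the results let $\alpha=2.5029\ldots$ be the Feigenbaum constant and
$\kappa\simeq6.619$ the noise constant \cite{crutchfield,shraiman}, and put
\[
\theta=\frac{\ln2}{2\ln\kappa}\simeq0.1834,\qquad t_x\asymp\sigma^{-2\theta}.
\]
The letters $c$ and $C$ denote positive constants, which may change from line
to line and do not depend on $\sigma$, on times, on band generations or on
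initial points. The notation $u\asymp v$ means $cv\le u\le Cv$. The law of $x_t$
for $x_0=x$ is $P_x^t$, and $\|\cdot\|$ is the total variation distance, with
values in $[0,1]$.

We prove the following for all sufficiently small $\sigma$. Let
$\lambda_0\le\ln(t/t_x)\le\sigma^{-2}$, where $\lambda_0$ is a constant. First,
if $x_0=0$ and $t$ is a multiple of $t_x$, then
\begin{equation}
\langle x_t^2\rangle\asymp\left[\sigma^2\ln(t/t_x)\right]^{\ln\alpha/\ln\kappa}.
\label{relax}
\end{equation}
Second, let $\Omega(t)$ be the largest number of initial points on the attractor
whose laws at time $t$ are at mutual distances greater than $1/2$. This counts
the components into which phase space is broken on the time scale $t$, in the
spirit of Palmer \cite{palmer}. With $S_c=\ln\Omega(t)$,
\begin{equation}
\ln(t/t_x)\asymp\frac{1}{\sigma^2\exp(S_c/\theta)}. \label{entropy}
\end{equation}
Third, take $x_0=0$, and let $1-\Psi(t_w,t)$ be the distance between the joint
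law of $(x_{t_w},x_{t_w+t})$ and the product of its marginals. Thus $\Psi=1$
means independence and $\Psi$ near $0$ means nearly perfect memory. For
$t_x^2\le t,t_w\le\exp(\sigma^{-2})$,
\begin{equation}
\Psi(t_w,t)\asymp\min\left\{1,\left(\frac{\ln t}{\ln t_w}\right)^{\theta}\right\},
\label{aging}
\end{equation}
and $\Psi\ge1-Ct_x^{-c}$ as soon as $\ln t\ge C\ln t_w$.

\section{Noisy dynamics at the edge of chaos}

\paragraph{The noiseless bands.}
We use the following known facts
\cite{lanford,demelo,mcmullen,lyubich}. Define
\[
g_n(y)=f^{2^n}(b_ny)/b_n,\qquad b_{n+1}=-r_nb_n,
\]
where $r_n$ is the fixed point of $g_n$ in $(0,1)$. At $\mu_c$ every $g_n$ is an
even analytic map of $[-1,1]$ into itself, with $g_n(\pm1)=-1$ and a single
critical point, a nondegenerate maximum at $0$. Its only fixed points are $-1$
and $r_n$, and both are repelling. If $r_n'>0$ solves $g_n(r_n')=-r_n$, then
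$r_n<g_n(0)<r_n'<1$. The $g_n$ converge exponentially fast in $C^2$ to the
Feigenbaum map $g$, which has the same properties with $r=1/\alpha$.

It follows that $|b_n|\asymp\alpha^{-n}$ and that the family formed by the $g_n$
and $g$ is compact. We require $\sup_nr_n'<L<1$ in Eq. (\ref{model}). Since
$g_n(y)>y$ on $(-1,r_n)$, there is $a_0>0$ with $L+2a_0<1$ such that
\begin{equation}
g_n([-L-a_0,L+a_0])\subset[-L+a_0,L-a_0]\quad\mbox{for all }n. \label{trap}
\end{equation}

At level $n$ put $p=2^n$. There are intervals $W_1^n,\ldots,W_p^n$ with disjoint
interiors such that $\phi_j^n=f^{p-j}/b_n$ maps $W_j^n$ diffeomorphically onto
$[-1,1]$. They satisfy $f(W_j^n)=W_{j+1}^n$ for $j<p$ and
$f(W_p^n)\subset W_1^n$. They are obtained inductively from $W_1^0=[-b_0,b_0]$
by
\[
W_j^{n+1}=(\phi_j^n)^{-1}[r_n,r_n'],\qquad
W_{j+p}^{n+1}=(\phi_j^n)^{-1}[-r_n,r_n].
\]
We call $K_j^n=(\phi_j^n)^{-1}[-L,L]$ the bands of level $n$, and read the index
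of $W_j^n$ and $K_j^n$ modulo $2^n$. The central band is
$B_n=K_0^n=b_n[-L,L]$. The bands of one level are disjoint,
$K_j^{n+1}\subset K_j^n$, and the point $z_j=f^j(0)$ lies in $K_j^n$.

The map $\phi_j^n$ is affine or has negative Schwarzian derivative, so it does
not decrease cross-ratios \cite{demelo}. The interval $[-r_n,r_n']$ stays at a
fixed distance from $\pm1$. Hence the two subintervals of $W_j^n$ together
occupy at most a fraction $\vartheta<1$ of it, uniformly in $n$ and $j$. The
sums
\[
Q_n=\sum_{j<p}\frac{|W_j^n|}{{\rm dist}(W_j^n,0)}
\]
therefore obey $Q_{n+1}\le\vartheta Q_n+(r_n'-r_n)/r_n$, and are bounded by a
constant $Q$. Since $f'(x)/f'(x')=x/x'$, the derivative of $\phi_j^n$ varies on
$W_j^n$ by at most a factor $e^Q$.

The sensitivity to noise is measured by $\Lambda_n^2=\sum_j|W_j^n|^{-2}$. We need
\begin{equation}
\Lambda_n\asymp\kappa^n, \label{kappa}
\end{equation}
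which belongs to the thermodynamic formalism of Ref. \cite{vul} and can be seen
as follows. Let $h_{k,0}(y)=-r_ky$, and let $h_{k,1}(y)$ be the preimage of
$-r_ky$ under $g_k$ in $[r_k,r_k']$. These are the presentation functions of
Ref. \cite{feigenbaum}. The intervals of level $n+m$ inside $W_j^n$ are the
preimages under $\phi_j^n$ of the intervals $H([-1,1])$, where
$H=h_{n,i_1}\circ\cdots\circ h_{n+m-1,i_m}$. By the preceding paragraph each $H$
has bounded distortion and $|H'|\le C\vartheta^m$.

Now replace every factor of $H$ by its limit, formed from $g$. The argument of
the factor with index $k$ moves by at most
$C\sum_{l>k}\vartheta^{l-k}\|g_l-g\|_{C^2}$. So $\ln|H'|$ changes by at most
$C\sum_l\|g_l-g\|_{C^2}$, which is finite. The lengths of the intervals
$H([-1,1])$ are thus independent of $n$ up to a constant factor, and
$\Lambda_{n+m}\asymp\Lambda_n\Lambda_m$. Subadditivity and superadditivity give
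Eq. (\ref{kappa}) for some $\kappa$, and $\kappa\ge\alpha>2$ because
$\Lambda_n\ge1/(2|b_n|)$. We see next that $\sigma\Lambda_n$ is the size of the
renormalized noise, which identifies $\kappa$ with the noise constant.

\paragraph{One period with noise.}
Fix a small constant $\varepsilon_0$, to be chosen below, and define
\[
E_n=(\sigma\kappa^n)^{-2},\qquad
N=\max\{n:\sigma\kappa^n\le\varepsilon_0\},\qquad t_x=2^N.
\]
For $n\le N$ we have $E_n=\kappa^{2(N-n)}E_N$ and
$\varepsilon_0^{-2}\le E_N<\kappa^2\varepsilon_0^{-2}$. In particular $2^{N-n}$
and $\alpha^{N-n}$ are at most $E_n$. We fix $n\le N$ and drop it as a
superscript. By Eq. (\ref{trap}), $F=f$ at all the points considered in this
step.

Let $D_j=1/\phi_j'(z_j)$, so that $D_{j+1}=f'(z_j)D_j$, $D_p=b_n$ and
$|D_j|\asymp|W_j|$. For an orbit $x_j=f(x_{j-1})+e_j$ with inputs $e_j$ put
$M_j=\sum_{i\le j}e_i/D_i$. Compare it with a second orbit $x_j'$ that has the
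same initial point, has inputs $e_j'$, and satisfies $x_j'\in W_j$ and
$|\phi_j(x_j')|\le L+a_0$. Because $f$ is quadratic, $u_j=(x_j-x_j')/D_j$ obeys
exactly
\[
u_j=M_j-M_j'+\sum_{i<j}\beta_iu_i,\qquad\beta_i=\frac{x_i+x_i'}{2z_i}-1.
\]
As long as $x_i\in W_i$ for $i<j$ we have $\sum_{i<j}|\beta_i|\le Q$, and
Gronwall's inequality gives $|u_j|\le e^Q\max_i|M_i-M_i'|$. Also
$|\phi_j'|\le e^Q/|D_j|$ on $W_j$. Induction on $j$ then shows, for $a\le a_0$,
that
\begin{equation}
\max_j|M_j-M_j'|\le e^{-2Q}a\ \Longrightarrow\
x_j\in W_j\ \mbox{ and }\ |\phi_j(x_j)-\phi_j(x_j')|\le a\ \mbox{ for all }j\le p.
\label{compare}
\end{equation}

For the noise of Eq. (\ref{model}), $M_j$ is a Gaussian random walk with total
variance $v=\sigma^2\sum_jD_j^{-2}\asymp1/E_n$. Take $x_0=b_ny$ with
$|y|\le L+a_0$, and let $x_j'$ be the noiseless orbit, for which
$\phi_j(x_j')=g_n(y)$. The maximal inequality for $M_j$ gives, for $a\le a_0$,
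\begin{equation}
\Pr\{x_j\in W_j\mbox{ and }|\phi_j(x_j)-g_n(y)|\le a\mbox{ for }1\le j\le p\}
\ge1-2e^{-ca^2E_n}. \label{upper}
\end{equation}
The same bound holds for the remainder of a period that starts at $x\in K_i$,
with $\phi_i(x)$ in place of $g_n(y)$.

We also need a bound in the opposite direction. For $|y|,|y'|\le L$, the
density $\pi_n(y,y')$ of $Y=x_p/b_n$ satisfies
\begin{equation}
\pi_n(y,y')\ge c\sqrt{E_n}\,\exp\left[-CE_n(y'-g_n(y))^2\right]. \label{lower}
\end{equation}
To prove it write $M_j=hw_j+M_j^\perp$, where $h=M_p$ and
$w_j=\langle M_j^2\rangle/v$, with $w_0=0$. Then $M^\perp$ is a sampled Brownian
bridge independent of $h$, and $\max|M_j^\perp|\le\sqrt v$ with probability at
least $1-2e^{-2}>1/2$. Whenever $x_j\in W_j$ for all $j$,
\begin{equation}
\frac{\partial Y}{\partial h}=\sum_{j=1}^p(w_j-w_{j-1})
\prod_{i=j}^{p-1}\frac{x_i}{z_i}\in[e^{-Q},e^Q]. \label{slope}
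\end{equation}

Suppose first that $M^\perp=0$. Each input $e_j=h(w_j-w_{j-1})D_j$ then displaces
the coordinate $\phi_j$ in the direction of $h$, so all the $\phi_j(x_j)$ lie
between $g_n(y)$ and $Y$. We can therefore vary $h$ from $0$ in both directions
until $Y=\pm(L+a_0)$, while keeping $|\phi_j(x_j)|\le L+a_0$ for all $j$. Now
add a bridge with $\max|M_j^\perp|\le\sqrt v$. For small $\varepsilon_0$, Eq.
(\ref{compare}) shows that the orbit stays in the $W_j$ and that $Y$ changes by
at most $e^{2Q}\sqrt v\le a_0$. Thus $Y$ still sweeps $[-L,L]$, and by Eq.
(\ref{slope}) it equals $y'$ at some $h$ with
$|h|\le e^Q(|y'-g_n(y)|+e^{2Q}\sqrt v)$. Changing variables in the Gaussian
density of $h$ gives Eq. (\ref{lower}).

\paragraph{Arrival, confinement and loss of memory.}
The long-time dynamics rests on three estimates, valid for all $0\le n\le N$.

\medskip\noindent
(A) {\it From any initial point, the probability of not having entered $B_N$ by
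time $t$ is at most $Ce^{-ct/t_x}$.}

\medskip\noindent
(B) {\it Let $x_0\in K_j^n$. Except with probability $C(1+t/t_x)e^{-cE_n}$, one
has $x_s\in W_{j+s}^n$ for all $s\le t$ and $x_s\in K_{j+s}^n$ for
$2^n\le s\le t$. If $x_0\in B_n$, the last inclusion holds from $s=0$.}

\medskip\noindent
(C) {\it If $x$ and $x'$ lie in the same band of level $n$, then}
\[
\|P_x^t-P_{x'}^t\|\le Ce^{-cE_n}+e^{CE_n}(t_x/t)^{1/2}.
\]

Estimate (B) follows from Eq. (\ref{upper}) with $a=a_0$. The first, possibly
incomplete, period ends with $|Y|\le L+a_0$. By Eq. (\ref{trap}) each later
period is then spent in the bands. There are at most
$2+t/2^n\le2+E_nt/t_x$ periods, and the factor $E_n$ is absorbed by reducing
$c$.

To prove (A) we first show that, for $n<N$, an orbit in $B_n$ enters $B_{n+1}$
within $C\ln E_n$ periods with probability at least $c$. The constants here do
not depend on $\varepsilon_0$. Write $G=g_n$, $r=r_n$ and
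$\varepsilon=E_n^{-1/2}$, and observe the orbit once per period in the variable
$Y$. The target is $[-rL,rL]$.

Under $G$, points of $(-1,-r)$ move to the right without jumping over $[-r,r]$.
Points of $[r,r_n']$ are mapped into $[-r,r]$, and points of $(r_n',1)$ into
$(-1,-r)$. Every point of $(-1,1)$ therefore reaches $[-r,r]$, in a number of
steps that is bounded on compact subsets uniformly in $n$. Apply this also to
$g_{n+1}$. For each $\eta>0$, points of $I=[-r+\eta,r-\eta]$ then reach
$[-rr_{n+1},rr_{n+1}]$ in a bounded number of steps, and this interval lies in
the target with a fixed margin. Choose $\eta\le a_0$ small and $1<\gamma\le2$ so
that $|G'|\ge\gamma$ within distance $\eta$ of $r$. Put $\gamma_1=(1+\gamma)/2$
and $C_1=\sup_n\max|g_n'|$. For small $\varepsilon_0$ the noisy orbit performs
each of the following moves with probability at least $c$.

(i) By Eq. (\ref{upper}) it follows the noiseless orbit for a bounded number of
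periods, and arrives either in $I$ or within $\eta$ of $\pm r$. In the first
case it proceeds to (iv).

(ii) In the second case $|G(Y)-r|\le C_1\eta$. Let $A$ be a large constant. By
Eq. (\ref{lower}) the next point falls at a distance between $A\varepsilon$ and
$(A+1)\varepsilon$ from $G(Y)$, on the side away from $r$. Its distance from $r$
is then between $A\varepsilon$ and $(C_1+1)\eta$.

(iii) While the distance from $r$ is below $\eta$, the noise in the $k$th
further period, $k=0,1,\ldots$, is at most
$(\gamma-\gamma_1)A\varepsilon\gamma_1^k$. By Eq. (\ref{upper}) this fails with
probability at most $\sum_k2\exp(-cA^2\gamma_1^{2k})$, which is below $1/2$ for
large $A$. By induction the distance after $k$ periods is at least
$A\varepsilon\gamma_1^k$. Within $C\ln E_n$ periods it therefore lies in
$[\eta,(C_1+1)\eta]$.

(iv) Now $Y$ or $G(Y)$ belongs to $I$. The orbit follows the noiseless one into
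the target in a bounded number of periods.

Make $C\ln E_n$ such attempts in succession. The probability that all of them
fail, or that some period in the meantime ends outside $B_n$, is at most
$1/E_n+C(\ln E_n)^2e^{-cE_n}\le2/E_n$. We now fix $\varepsilon_0$ so small that
all the above holds and $\sum_{n<N}2/E_n\le1/2$. The descent from $B_0$ to $B_N$
then succeeds with probability at least $1/2$, in a time at most
$C\sum_{n<N}2^n(\ln E_n)^2\le Ct_x$. Since $F$ takes its values in $B_0$, a
single step from any point lands in $B_0$ with probability at least $1/3$.
Repetition gives (A).

The difficulty in (C) is that the constants $c$ and $C$ differ. Two orbits may
leave their common band before they have had time to mix in it. We avoid this
by comparing an orbit with a delayed copy of itself, using two standard devices:
regeneration by splitting \cite{nummelin,athreya} and the extraction of a
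Bernoulli part from a random walk \cite{lindvall}.

Let $\nu$ be the uniform distribution on $B_N$, let $\nu_t$ be its evolution,
and put $d=2^n$. In units of $b_n$ the band $B_N$ has length at least $c/E_n$.
Equation (\ref{lower}) thus gives, for $x\in B_N$,
\[
P_x^d\ge\rho_n\nu,\qquad P_x^{2d}\ge\rho_n^2\nu,\qquad P_x^{t_x}\ge\rho_N\nu,
\]
with $\rho_n=e^{-CE_n}$ and in particular $\rho_N\ge c$.

Start a trial whenever the orbit is in $B_N$ and no trial is under way. Draw its
duration $m$ uniformly from the list $d,2d,t_x$, and let $\rho$ be the
corresponding constant above. If the trial leads from $x$ to $x'$, accept it
with probability $\rho\,(d\nu/dP_x^m)(x')\le1$. Let $T$ be the time at which the
first accepted trial ends. Given the past and the duration, a trial is accepted
with probability $\rho$, and its endpoint then has law $\nu$. Hence $x_T$ has
law $\nu$ and is independent of $T$, so that
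\begin{equation}
P_x^t\ge\sum_{s\le t}{\Pr}_x(T=s)\,\nu_{t-s}. \label{renewal}
\end{equation}
By (A), whatever the past, a trial is accepted within the next $Ct_x$ steps with
probability at least $c$. Therefore $\Pr_x(T>s)\le Ce^{-cs/t_x}$. Moreover, for
the initial law $\nu$, each of the values $T=d$ and $T=2d$ has probability at
least $q=\rho_n^2/3$.

Let $R$ be the sum of $k$ independent copies of $T$ for the initial law $\nu$.
Take $k=\lfloor t/(C_2t_x)\rfloor$, where the constant $C_2$ is such that
$C_2t_x\ge2\langle T\rangle$. Chebyshev's inequality gives
$\Pr(R>t)\le Ct_x/t$. Iteration of Eq. (\ref{renewal}) shows that $\nu_t$ and
$\nu_{t+d}$ both dominate
\[
\sum_{s\le t}\min\{\Pr(R=s),\Pr(R=s+d)\}\,\nu_{t-s}.
\]
Their distance is thus at most $\Pr(R>t)$ plus the distance between the laws of
$R$ and $R-d$.

Each copy of $T$ can be generated so that, with probability $2q$, it is a fair
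choice between $d$ and $2d$. Condition on which copies are of this kind, say $J$
of them, and on the values of the others. Then $R$ is a constant plus $d$ times
a symmetric binomial variable with $J$ trials. The distance between this
binomial law and its unit shift equals its largest probability, which is at most
$(J+1)^{-1/2}$. Since $\langle(J+1)^{-1}\rangle\le1/[2q(k+1)]$, we obtain
\begin{equation}
\|\nu_t-\nu_{t+d}\|\le[2q(k+1)]^{-1/2}+Ct_x/t\le e^{CE_n}(t_x/t)^{1/2}
\label{shift}
\end{equation}
for $t\ge t_x$.

Finally let $x\in K_j^n$ and $s_0=E_nt_x$. Except with probability $Ce^{-cE_n}$
we have $T\le s_0$ and the orbit follows the intervals $W_{j+s}^n$ up to time
$s_0$, by (B). Since $x_T\in B_n$, this forces $T\equiv-j$ modulo $d$. By Eq.
(\ref{renewal}), both $P_x^t$ and $P_{x'}^t$ are therefore within $Ce^{-cE_n}$
of mixtures of the laws $\nu_{t-s}$ with $s\le s_0$ and $s\equiv-j$. For
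$t\ge2s_0$, any two of these laws are joined by at most $s_0/d\le E_n^2$
applications of Eq. (\ref{shift}). This proves (C) for $t\ge2s_0$. For smaller
$t$ its right side exceeds $1$ once $C$ is large.

\paragraph{Occupation of the bands.}
Two consequences will be used. Let $k\le m\le N$, $s\ge E_mt_x$ and $x_0=0$.
Then
\begin{align}
\Pr\Big(x_s\notin\bigcup_jK_j^m\Big)&\le Ce^{-cE_m}, \label{inside}\\
\max_j\Pr(x_s\in K_j^m)&\le2^{k-m}+Ce^{-cE_m}+e^{CE_k}(t_x/s)^{1/2}.
\label{spread}
\end{align}
For Eq. (\ref{inside}), apply (A) to the last $\lfloor E_mt_x\rfloor$ steps, and
apply (B) from the moment of entry into $B_N\subset B_m$.

For Eq. (\ref{spread}), consider the $2^{m-k}$ events $x_{s+i2^k}\in K_j^m$,
$0\le i<2^{m-k}$. By Eq. (\ref{inside}) and (B), at most one of them occurs,
outside an event of probability $Ce^{-cE_m}$. One of them therefore has
probability at most $2^{k-m}+Ce^{-cE_m}$. By (B) again, $x_{i2^k}\in B_k$ except
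with probability $Ce^{-cE_k}$. Estimate (C) then shows that the law of
$x_{s+i2^k}$ is within $Ce^{-cE_k}+e^{CE_k}(t_x/s)^{1/2}$ of the law of $x_s$.
Since $E_k\ge E_m$, Eq. (\ref{spread}) follows.

\paragraph{The critical window.}
References \cite{robledo0,robledo1,baldovin} work at the noise-shifted threshold
$\mu_c(\sigma)$. Scaling theory places it in a window
\[
|\mu-\mu_c|\le A'\sigma^{\ln\delta/\ln\kappa},\qquad\delta=4.669\ldots
\]
Our estimates hold uniformly in this window for every fixed $A'$, with the bands
of the map at $\mu$. Indeed, only the levels $n\le N+1$ were used. The
properties required of $g_n$ persist under small $C^2$ perturbations, and Eq.
(\ref{kappa}) needs in addition only a bound on $\sum_{n\le N}\|g_n-g\|_{C^2}$.

The doubling operator is hyperbolic at $g$, with the single expanding eigenvalue
$\delta$ \cite{lanford,lyubich}. In an adapted analytic norm, the distance $d_n$
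between the $n$th renormalizations at $\mu$ and at $\mu_c$ therefore obeys
$d_{n+1}\le(\delta+Ce^{-cn}+Cd_n)d_n$ while it is small. Hence
\[
d_n\le C\delta^n|\mu-\mu_c|\le CA'\varepsilon_0^{\ln\delta/\ln\kappa}\delta^{n-N}.
\]
For small $\varepsilon_0$ this is small and summable over $n\le N+1$, as
required. In the window, the initial points in the definition of $\Omega(t)$ are
taken in the bands of level $N$.

\section{Glassy properties beyond the crossover}

\paragraph{Relaxation.}
Estimate (A) describes the first stage of relaxation. Every orbit reaches the
finest surviving bands in a time at most of order $t_x$. For the second stage,
let $\tau_n$ be the first time at which the orbits started at $0$ and at
$z_{2^{n-1}}$ have laws within distance $1/2$. These points lie in different
bands of level $n$ and in the same band of level $n-1$, so $\tau_n$ is the
merging time of level $n$. The distance does not increase with time. Applying
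(B) at level $n$ and (C) at level $n-1$, we find
\begin{equation}
t_x\exp\left(\frac{c}{\sigma^2\kappa^{2n}}\right)\le\tau_n\le
t_x\exp\left(\frac{C}{\sigma^2\kappa^{2n}}\right),\qquad1\le n\le N-C.
\label{merge}
\end{equation}
The $k$th merging after the crossover thus occurs at
$\ln(\tau_{N-k}/t_x)\asymp\kappa^{2k}$. This replaces the sequence $2^kt_x$ of
Ref. \cite{robledo1}. The last merging has $\ln\tau_1\asymp\sigma^{-2}$.

It is convenient to label a time by the level that is merging. Put
$\lambda=\ln(t/t_x)$, define the real number $n(t)\ge0$ by
\[
\kappa^{-2n(t)}=\sigma^2\lambda,
\]
and set $n_-=\lfloor n(t)\rfloor-k_0$ and $n_+=\lceil n(t)\rceil+k_0$. Then
$E_{n_\pm}\asymp\lambda$, and
$E_{n_+}\le\kappa^{-2k_0}\lambda$, $E_{n_-}\ge\kappa^{2k_0}\lambda$. We choose
the integer $k_0$ large, and then $\lambda_0$ large, so that $n_+<N$ and the
following two statements hold.

At levels $0\le n\le n_-$, the error in (B) up to time $t$, and the terms
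$Ce^{-cE_n}$ in Eqs. (\ref{inside}) and (\ref{spread}), are at most
\begin{equation}
C\exp\left(-2\lambda\kappa^{2(n_--n)}\right). \label{frozen}
\end{equation}
At level $n_+$ we have $e^{CE_{n_+}}(t_x/t)^{1/2}\le e^{-\lambda/4}$, and
\begin{equation}
\|P_x^t-P_{x'}^t\|\le Ce^{-c\lambda}\le1/10\quad
\mbox{for $x,x'$ in the same band}. \label{mixed}
\end{equation}

We can now prove Eq. (\ref{relax}). Let $x_0=0$ and let $t$ be a multiple of
$t_x$. Equation (\ref{spread}) with $k=n_+$ and $m=n_++1$ gives
$\Pr(x_t\in B_m)\le1/2+Ce^{-c\lambda}\le2/3$. Hence
$\langle x_t^2\rangle\ge c\alpha^{-2n(t)}$.

For the upper bound, note that $\langle x_t^4\rangle\le C$ because $F$ is
bounded. This settles the case $n_-<0$. Otherwise we decompose according to the
smallest central band that contains $x_t$:
\[
\langle x_t^2\rangle\le C\alpha^{-2n_-}
+C\sum_{n=1}^{n_-}\alpha^{-2n}\Pr(x_t\notin B_n)+C\Pr(x_t\notin B_0)^{1/2}.
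\]
The probabilities are bounded by Eq. (\ref{frozen}), so the right side is at
most $C\alpha^{-2n_-}$. Since
$\alpha^{-2n(t)}=(\sigma^2\lambda)^{\ln\alpha/\ln\kappa}$, Eq. (\ref{relax})
follows. At $\lambda$ of order one it joins the $q$-exponential decay
$x_t^2\sim t^{-2\ln\alpha/\ln2}$ that holds along $t=2^n<t_x$ \cite{robledo1}.
The orbit approaches the origin as a power of $t$ and recedes from it as a power
of $\ln t$.

\paragraph{Configurational entropy.}
By Eq. (\ref{mixed}), two points in the same band of level $n_+$ cannot both be
counted in $\Omega(t)$. So $\Omega(t)\le2^{n_+}$. If $n_-\ge0$, Eq.
(\ref{frozen}) shows that the $2^{n_-}$ points $z_1,\ldots,z_{2^{n_-}}$ have
laws at time $t$ that give probability above $3/4$ to disjoint bands. So
$\Omega(t)\ge2^{n_-}$, a bound that is trivial if $n_-<0$. Therefore
\[
\Omega(t)\asymp2^{n(t)}=(\sigma^2\lambda)^{-\theta},
\]
which is Eq. (\ref{entropy}).

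As in the Adam-Gibbs formula, the logarithm of the relaxation time is inversely
proportional to the temperature and to an increasing function of the entropy.
That function is exponential here and linear for liquids, so the two relations
are not identical. The power law of Refs. \cite{robledo0,robledo1} relates $t_x$
to a different entropy, that of the positions within the finest bands. It
concerns the beginning of the activated regime and does not give its duration.

\paragraph{Aging.}
In the range of Eq. (\ref{aging}), both $\lambda$ and $\lambda_w=\ln(t_w/t_x)$
are at least $\ln t_x$. Moreover $\lambda\asymp\ln t$,
$\lambda_w\asymp\ln t_w$ and
\[
2^{n(t_w)-n(t)}=(\lambda/\lambda_w)^\theta.
\]
By the Markov property, $\Psi$ is the average over $x=x_{t_w}$ of the mass
common to $P_x^t$ and $P_0^{t_w+t}$.

For the lower bound take $m=n_+(t)$ and $k=n_-(t_w)$, and let
$p_j=\Pr(x_{t_w}\in K_j^m)$. The law $P_0^{t_w+t}$ dominates $p_j$ times an
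average of the laws $P_{x'}^t$ over $x'\in K_j^m$. For $x\in K_j^m$, Eq.
(\ref{mixed}) shows that the common mass is at least $p_j(1-Ce^{-c\lambda})$.
Hence
\[
\Psi\ge(1-Ce^{-c\lambda})\sum_jp_j^2.
\]
Suppose $m\le k$, as is the case when $\ln t\ge C\ln t_w$. By Eq.
(\ref{frozen}) one $p_j$ is at least $1-Ce^{-2\lambda_w}$, and
$\Psi\ge1-Ct_x^{-c}$. Suppose instead $m>k$. Then
$E_m\le C\lambda_w\le t_w/t_x$, so Eq. (\ref{inside}) applies at $s=t_w$.
Together with Eq. (\ref{frozen}) it shows that the $2^{m-k}$ bands of level $m$
inside $K_{t_w}^k$ carry probability at least $1/2$. If $k<0$ we use all the
bands of level $m$, which are fewer. The Cauchy-Schwarz inequality gives
$\sum_jp_j^2\ge2^{k-m}/4\ge c(\lambda/\lambda_w)^\theta$.

For the upper bound take $m=n_-(t)$ and $k=n_+(t_w)$. If $m<k$, then
$\lambda/\lambda_w\ge c$ and the bound $\Psi\le1$ suffices. If $m\ge k$, then
$E_m\le\lambda_w$, and Eqs. (\ref{inside}) and (\ref{spread}) apply at $s=t_w$.
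Consider the set of pairs
\[
Z=\bigcup_jK_j^m\times K_{j+t}^m.
\]
Under the joint law, the complement of $Z$ has probability at most
$Ce^{-2\lambda}$, by Eqs. (\ref{inside}) and (\ref{frozen}). Under the product
law, $Z$ has probability at most $\max_j\Pr(x_{t_w}\in K_j^m)$. The sum of these
two probabilities bounds $\Psi$, so Eq. (\ref{spread}) gives
\[
\Psi\le2^{k-m}+Ce^{-2\lambda}+e^{-\lambda_w/4}.
\]
Here $e^{-2\lambda}\le2^{-N}\le2^{k-m}$ and
$e^{-\lambda_w/4}\le C\lambda_w^{-\theta}$. All three terms are therefore at
most $C(\lambda/\lambda_w)^\theta$, and Eq. (\ref{aging}) is proved.

\section{Discussion}

The crossover time $t_x$ marks the beginning of the slowest dynamics of the
noisy map. What survives it is the phase of the orbit, that is, its band index
minus the time. The binary digits of the phase are lost starting from the
finest, and the barrier protecting the $n$th digit is of order $\kappa^{-2n}$.
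This one hierarchy accounts for the logarithmic relaxation, for the activated
relation between time and entropy, and for aging. In particular, aging occurs in
two forms. Before $t_x$ it is the deterministic scaling in $t/t_w$ found by
Robledo. After $t_x$ it is caused by the noise, and the time needed to forget
the state at $t_w$ lies between two powers of $t_w$.

Baldovin and Robledo \cite{baldovin} reported that correlations become invariant
under time translations at nonzero noise. Equation (\ref{aging}) shows that, for
the orbit started at $0$, the two-time law keeps changing until
$\ln t_w\asymp\sigma^{-2}$. Equation (\ref{merge}) suggests why this is hard to
see numerically. The logarithm of the merging time grows by a factor of about
$\kappa^2\simeq44$ per level, so a simulation will normally remain on one long
plateau.

Our bounds fix the exponents but not the prefactors. They leave room for the
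staircase modulation that discrete scale invariance should produce, and we have
not computed its shape. They make no statement about the sign of the Lyapunov
exponent. The Gaussian tails are essential: with bounded noise of small
amplitude, Eq. (\ref{compare}) shows that the coarse bands never merge. Within
these limits, the map is a system with one degree of freedom in which activated
glassy dynamics follows from the equation of motion, with exponents determined
by $\alpha$ and $\kappa$.

\end{document}
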